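\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ve}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BS}{\mathbb{S}^2}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The wave map limit of the Hubbard antiferromagnet]{The wave map limit of the Hubbard antiferromagnet: Hartree--Fock and many-band dynamics}
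\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the classical $O(3)$ nonlinear sigma model from the half-filled Hubbard model, in every dimension and for every repulsion $U>0$. Let $\ve$ be the lattice spacing. We prove that solutions of the time-dependent Hartree--Fock equation with excess energy $O(\ve^2)$ per site converge, along subsequences and for all times, to weak wave maps into $\BS$. The spin stiffness and the susceptibility are those predicted by Schulz. For well-prepared data we obtain a rate of convergence as long as the wave map is smooth. In that case we also prove convergence of the exact Schr\"odinger dynamics of the $N$-band model, provided that $N\ve^2\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

In an antiferromagnet the magnetic moments of neighboring atoms point in opposite directions. Insulators with this order are usually divided into two classes. In a \emph{Slater antiferromagnet} the repulsion between the electrons is weak, and the order is a spin density wave of itinerant electrons. In a \emph{Mott--Heisenberg antiferromagnet} the repulsion is strong, and each atom carries one localized spin. The two classes are expected to obey the same macroscopic law. We shall be concerned with three theories that describe them at different levels of detail.

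The first is the \emph{nonlinear sigma model} \cite{Hal,CHN}. Its order parameter is a unit vector $n(t,x)$, the direction of the staggered magnetization. On the torus $\TT^d=(\RR/\mathbb Z)^d$ its energy is
\[
E_\sigma[n]=\frac12\int_{\TT^d}\big(\chi|\p_tn|^2+\rho|\nabla n|^2\big)\ud x,
\]
where $\rho$ is the spin stiffness and $\chi$ is the transverse susceptibility. Its equation of motion is the wave map equation
\begin{equation}\label{wm}
\chi\,\p_t(n\times\p_tn)=\rho\sum_{j=1}^d\p_j(n\times\p_jn),\qquad |n|=1.
\end{equation}
Global weak solutions exist, but smooth solutions may break down \cite{Sh} and weak solutions need not be unique \cite{Wi}.

The second is the \emph{Hubbard model}, a quantum theory of the electrons. Let $1/\ve$ be an even integer, let $\Lambda=(\ve\mathbb Z/\mathbb Z)^d\subset\TT^d$, and write $x\sim y$ for nearest neighbors. With $N$ bands, the Hamiltonian on the fermionic Fock space is
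\begin{equation}\label{HN}
\mathbb H_N=-\sum_{x}\sum_{y\sim x}\sum_{s,\nu}c^*_{xs\nu}c_{ys\nu}+\frac{U}{4(N+1)}\sum_{x}\big(Q_x^2-|M_x|^2\big).
\end{equation}
Here $s\in\{\uparrow,\downarrow\}$ and $1\le\nu\le N$. With $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices,
\[
Q_x=\sum_{s,\nu}c^*_{xs\nu}c_{xs\nu}-N,\qquad M_x=\sum_{s,s',\nu}c^*_{xs\nu}\sigma_{ss'}c_{xs'\nu}.
\]
For $N=1$ the interaction is the usual $U\sum_x(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$, up to a constant.

The third is \emph{Hartree--Fock theory}, in which a state is an operator $0\le\gamma\le1$ on $\mathfrak h=\ell^2(\Lambda;\mathbb C^2)$. Write its diagonal blocks as $\gamma(x,x)=\frac12(1+q_x+m_x\cdot\sigma)$. Let $T$ be the matrix with entries $-1$ for $x\sim y$ and $0$ otherwise, and let $\av{\cdot}$ denote the average over $\Lambda$. By Wick's rule, the quasi-free state with density matrix $\gamma\otimes1_N$ has energy $N|\Lambda|e(\gamma)$ up to a constant, where
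\[
e(\gamma)=|\Lambda|^{-1}\Tr T\gamma+\tfrac U4\av{q^2-|m|^2}.
\]
So the theory is the same for all $N$. On the macroscopic time scale its evolution equation is
\begin{equation}\label{tdhf}
i\ve\p_t\gamma=\big[T+\tfrac U2(q-m\cdot\sigma),\gamma\big].
\end{equation}
This ordinary differential equation has global solutions and conserves $e(\gamma)$.

The relations between these theories have been studied for a long time. At the formal level, Haldane \cite{Hal} obtained the sigma model from the Heisenberg chain with large spin. For the Hubbard model, the spin wave velocity was computed in the random phase approximation, see for instance \cite{SWZ}. Schulz \cite{Sc} then derived the sigma model for arbitrary $U$, by expanding a functional integral around the Hartree--Fock state. His derivation is presented in detail by Borejsza and Dupuis \cite{BD}.

The rigorous results closest to this question concern equilibrium. Bach, Lieb and Solovej \cite{BLS} proved that the Hartree--Fock minimizers at half filling are N\'eel states. At strong coupling, Miyao \cite{Mi} compared the thermodynamics of the Hubbard and Heisenberg models; see also the recent preprint \cite{Neel} on N\'eel order. For other systems, Ginzburg--Landau theory was derived from the BCS functional near the critical temperature in \cite{FHSS}, and the small amplitude long wave limit of a classical continuum antiferromagnet was treated in \cite{GR}. Hartree--Fock dynamics has been derived from many-body dynamics in mean-field regimes, see for instance \cite{BPS}.

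To our knowledge, the prediction of Schulz has not been proved, even within Hartree--Fock theory. In this article we prove it for \eqref{tdhf}, and also for the exact dynamics of \eqref{HN} when $N$ is large.

Fix $d\ge1$ and $U>0$. Put $T(k)=-2\sum_j\cos k_j$ and $E(k)=(T(k)^2+\Delta^2)^{1/2}$, and let $\int_k$ denote the mean over $[-\pi,\pi]^d$. Since $\int_k|T|^{-1}=\infty$, the gap equation
\begin{equation}\label{gap}
\int_kE^{-1}=\frac2U
\end{equation}
has a unique solution $\Delta>0$. We set
\begin{equation}\label{const}
\alpha=\int_k\frac1{E^{3}},\quad\beta=\int_k\frac{T^2}{E^{3}},\quad
\rho=\frac1{4d}\int_k\frac{T^2}{E},\quad\chi=\frac{\Delta^2\alpha}{2U\beta}.
\end{equation}
For $d=2$, the stiffness $\rho$ and the velocity $\sqrt{\rho/\chi}$ agree with \cite[(39)--(41)]{BD}.

Let $\eta_x=(-1)^{(x_1+\dots+x_d)/\ve}$, and let $\bar u_x$ be the mean of a function $u$ over the neighbors of $x$. The N\'eel field, the spin density and the excess energy of $\gamma$ are
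\begin{equation}\label{fields}
a=-\frac{U}{2\Delta}\eta m,\qquad S=\frac{m+\bar m}{4\ve},\qquad\CE=\frac{e(\gamma)-\min e}{\ve^2}.
\end{equation}
Functions on $\Lambda$ are regarded as constant on the cubes $x+[0,\ve)^d$, and $\|u\|_2^2=\av{|u|^2}$. We write $\nabla^\ve=(\p_j^\ve)$ for the centered difference quotients.

The first theorem assumes only a bound on the energy.

\begin{Theorem}\label{thm1}
Let $\gamma^\ve$, $\ve\to0$, be solutions of \eqref{tdhf} with $\sup_\ve\CE(\gamma^\ve)<\infty$. Then there is a global weak solution $n$ of \eqref{wm} such that, along a subsequence,
\[
a^\ve\to n\ \text{ in }C_{loc}(\RR;L^2(\TT^d)),\qquad
S^\ve(t)\rightharpoonup\chi(n\times\p_tn)(t)\ \text{ in }L^2(\TT^d)\text{ for every }t.
\]
Here $t\mapsto(n\times\p_tn)(t)$ is weakly continuous. Moreover, $E_\sigma[n](t)\le\liminf\CE(\gamma^\ve)$ for almost every $t$.
\end{Theorem}

\begin{Remark}
By a weak solution we mean a map $n:\RR\times\TT^d\to\BS$ with $\p_tn,\nabla n\in L^\infty(\RR;L^2)$ that satisfies \eqref{wm} in distributions. Applied to stationary solutions, Theorem \ref{thm1} shows that Hartree--Fock critical points with bounded $\CE$ converge, along subsequences, to weakly harmonic maps.
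\end{Remark}

Now let $v:[0,t_0]\times\TT^d\to\BS$ be a smooth solution of \eqref{wm}, and put $\omega=v\times\p_tv$. To its Cauchy data we associate the spectral projection
\begin{equation}\label{gin}
\gamma_{in}=\mathbf 1_{(-\infty,0)}\big(T+\Delta\eta\,v(0)\cdot\sigma-\ve\lambda\,\omega(0)\cdot\sigma\big),\qquad\lambda=\frac1{U\beta}.
\end{equation}

\begin{Theorem}\label{thm2}
There are $C,\ve_0>0$, depending on $d,U,t_0,v$, such that for $\ve<\ve_0$ every solution of \eqref{tdhf} satisfies
\[
\sup_{0\le t\le t_0}\Big(\|a-v\|_2^2+\|\nabla^\ve a-\nabla v\|_2^2+\|S-\chi\omega\|_2^2\Big)\le C(\iota+\ve),
\]
where $\iota$ is the value at $t=0$ of
\[
\big|\CE-E_\sigma[v]\big|+\big|\av{\omega\cdot(S-\chi\omega)}\big|+\|a-v\|_2.
\]
The projection $\gamma_{in}$ has rank $|\Lambda|$, and $\iota\le C\ve$ when $\gamma(0)=\gamma_{in}$.
\end{Theorem}

The last theorem makes no Hartree--Fock approximation. Let $\hat a_x=-U\eta_xM_x/(2\Delta N)$. For a unit vector $\Psi$, let $S_\Psi$ be given by \eqref{fields} with $m_x=(\Psi,M_x\Psi)/N$.

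\begin{Theorem}\label{thm3}
Let $i\ve\p_t\Psi=\mathbb H_N\Psi$, where $\Psi(0)$ is the Slater determinant with density matrix $\gamma_{in}\otimes1_N$. There are $C,\ve_0>0$, depending on $d,U,t_0,v$, such that for $\ve<\ve_0$ and $N\ge\ve^{-2}$,
\[
\sup_{0\le t\le t_0}\Big(\frac1{|\Lambda|}\sum_x\big(\Psi,|\hat a_x-v(t,x)|^2\Psi\big)+\|S_\Psi-\chi\omega\|_2^2\Big)\le C\Big(\ve+\frac1{\ve\sqrt N}\Big).
\]
\end{Theorem}

\begin{Remark}
We make no claim about the Schr\"odinger dynamics at fixed $N$, where quantum fluctuations are expected to change the constants. For the one-band model our results are Theorems \ref{thm1} and \ref{thm2}.
\end{Remark}

At fixed $U$ the electrons cannot be replaced by spins. The energy bound permits quasiparticle and amplitude oscillations of frequency $1/\ve$, and these are as large as the spin current that drives \eqref{wm}. We control them by writing the excess energy as an exact sum of nonnegative terms, which gives a quantitative form of the ground state result of \cite{BLS}. From it we obtain two constitutive relations, with error bounds, that hold for \emph{every} $0\le\gamma\le1$.

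Theorem \ref{thm1} follows by passing to the limit in the conservation law for spin. This use of the cross product goes back to Shatah \cite{Sh}. Liu and Wang \cite{LW} combined it with commutator estimates to treat critical points of Onsager's nonlocal functional. Theorem \ref{thm2} rests on a modulated energy, modeled on the weak--strong uniqueness argument of Struwe \cite{St}. For Theorem \ref{thm3} we represent $\Psi$ by a random mixed state $\gamma$, obtained by conditioning on weak measurements. Conditioning on measurement outcomes is the device used by Brand\~ao and Harrow \cite{BH} for ground state energies.

Section \ref{sec2} fixes the notation and contains the energy identity. The a priori estimates and the constitutive relations are proved in Section \ref{sec3}. The three theorems are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}.

\section{Preliminary}\label{sec2}

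\subsection{Notation}
An operator $A$ on $\mathfrak h$ is a matrix of $2\times2$ blocks $A(x,y)$. The blocks $A(x,x)$ form its \emph{on-site part}. We write $\|A\|$ for the operator norm, $\{A,A'\}=AA'+A'A$, and
\[
\tau(A)=\frac{\Tr A}{2|\Lambda|},\qquad\|A\|_2^2=\tau(A^*A).
\]
A scalar function is identified with a multiplication operator. A vector field $u:\Lambda\to\RR^3$ is identified with multiplication by $u\cdot\sigma$. The two meanings of $\|u\|_2$ then agree, and
\[
\{u,w\}=2\,u\cdot w,\qquad[u,w]=2i\,u\times w.
\]
Two rules will be used often. An operator that anticommutes with $\eta$ has no on-site part, and hence has trace zero. A product of spin-independent operators and exactly one vector field has trace zero; we then say that the trace vanishes \emph{by spin}.

Smooth functions on $\TT^d$ are restricted to $\Lambda$ without comment. Constants depend on $d$, $U$ and finitely many derivatives of the smooth functions involved. They never depend on $\ve$, $N$ or $\gamma$. We always take $\ve$ small.

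\subsection{Fourier multipliers and the gap equation}
The operator $T$ is the Fourier multiplier with symbol $T(k)$, where $k\in2\pi\ve\mathbb Z^d$. We also use
\[
E=(T^2+\Delta^2)^{1/2},\qquad K=E^{-1},
\]
and the multipliers $P_j$ with symbols $\p_jT(k)=2\sin k_j$. The nonzero entries of $P_j$ are $P_j(x,x\pm\ve e_j)=\mp i$. The function $\eta$ anticommutes with $T$ and $P_j$, and commutes with $E$ and $K$.

The on-site part of a multiplier $F$ is $\tau(F)$, a Riemann sum of its symbol. It vanishes for $K^3TP_j$, and for $K^3P_iP_j$ with $i\ne j$, because these symbols are odd in $k_j$. Since $\p_j(TK)=\Delta^2K^3P_j$, an integration by parts gives $4\rho=\Delta^2\int_kK^3P_j^2$.

Riemann sums of smooth periodic functions converge faster than any power of $\ve$, and the left side of \eqref{gap} has negative derivative in $\Delta$. Hence the equation $\tau(K)=2/U$ has a solution within $O(\ve^3)$ of $\Delta$. \emph{From now on $\Delta$ denotes this solution}, and
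\[
\alpha=\tau(K^3),\quad\beta=\tau(K^3T^2),\quad\rho=\tfrac14\Delta^2\tau(K^3P_j^2),\quad\chi=\frac{\Delta^2\alpha}{2U\beta},\quad\lambda=\frac1{U\beta}.
\]
All constants change by $O(\ve^3)$, which is absorbed in the errors below and does not affect the theorems. We put
\[
\kappa=\frac{\Delta\alpha}{2\beta},\qquad\chi_1=\Delta^2\kappa^2\beta,\qquad\chi_2=\frac{\Delta^2\alpha}4,\qquad\Omega=\frac S\chi.
\]
From $\Delta^2\alpha+\beta=2/U$ and \eqref{fields} we get
\begin{equation}\label{rel}
\chi_1+\chi_2=\chi,\qquad\lambda=\Delta\kappa+\tfrac12,\qquad\eta(a-\bar a)=-2\ve\kappa\,\Omega.
\end{equation}

Each $F\in\{T,P_j,E,K\}$ has a smooth symbol, so $\sum_y|F(x,y)|(1+|x-y|/\ve)\le C$. Therefore, for any function $u$ and any smooth $\psi$,
\begin{equation}\label{comm}
\|[F,u]\|_2\le C\max_j\|u(\cdot+\ve e_j)-u\|_2,\qquad\|[F,\psi]\|\le C\ve.
\end{equation}
The trapezoidal rule on each bond gives, in operator norm,
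\begin{equation}\label{commT}
[\psi,T]=\frac{i\ve}2\sum_j\{P_j,\p_j\psi\}+O(\ve^3).
\end{equation}

\subsection{The Hartree--Fock energy}
We describe a state by $G=1-2\gamma$, so that $-1\le G\le1$. Define
\[
B=\Delta\eta a,\quad H=T+B,\quad\phi=\tfrac U2q,\quad W=H-EG,\quad Z=H^2-E^2.
\]
These operators are uniformly bounded, because $|q|,|m|\le1$. The on-site part of $G$ is $\frac2U(B-\phi)$. For any state we set
\[
\dot G=(i\ve)^{-1}[H+\phi,G],
\]
so that \eqref{tdhf} reads $\p_tG=\dot G$. We let $\dot a$ be the image of $\dot G$ under the linear map $G\mapsto a=\frac U{4\Delta}\eta\tr(\sigma G(x,x))$.

\begin{Lemma}\label{sos}
For every $-1\le G\le1$,
\begin{equation}\label{sq}
\ve^2\CE=\tfrac12\tau(W^*KW)+\tfrac12\tau\big(E(1-G^2)\big)+\tfrac1U\|\phi\|_2^2.
\end{equation}
\end{Lemma}

\begin{proof}
We have $e=-\tau(TG)+\frac1U(\|\phi\|_2^2-\|B\|_2^2)$ and
\[
\tau(W^*KW)=\tau(KH^2)-2\tau(HG)+\tau(EG^2).
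\]
Here $\tau(HG)=\tau(TG)+\frac2U\|B\|_2^2$. The trace $\tau(K\{T,B\})$ vanishes by spin, so the gap equation gives $\tau(KH^2)=\tau(KT^2)+\frac2U\|B\|_2^2$. Thus the right side of \eqref{sq} equals $e+\frac12\tau(KT^2+E)$.

That right side is nonnegative. It vanishes for $G=K(T+\Delta\eta n_0)$ with $n_0\in\BS$ constant, since then $G^2=1$, $a=n_0$, $\phi=0$ and $W=0$. Hence $\min e=-\frac12\tau(KT^2+E)$, and \eqref{sq} follows.
\end{proof}

\section{$\ve$-independent estimates and constitutive relations}\label{sec3}

In this section $G$ is an arbitrary state, and
\[
\mu=\ve\sqrt{1+\CE},\qquad r=\ve(1+\CE).
\]
Note that $\mu^2=\ve r$ and $\ve\le\mu\le r$.

\begin{Proposition}\label{apriori}
We have $\tau(1-G^2)\le C\mu^2$ and
\begin{gather*}
\|W\|_2+\|Z\|_2+\|\phi\|_2+\|[H,G]\|_2+\big\||a|^2-1\big\|_2\le C\mu,\\
\|a(\cdot+\ve e_j)-a\|_2\le C\mu,\qquad\|\Omega\|_2+\|\dot G\|_2+\|\dot a\|_2\le C\mu/\ve.
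\end{gather*}
\end{Proposition}

\begin{proof}
The bounds for $W$, $\phi$ and $\tau(1-G^2)$ follow from \eqref{sq}. Since $0\le1-G^2\le1$, we also have $\|1-G^2\|_2^2\le\tau(1-G^2)$. From $H=EG+W=GE+W^*$ we obtain
\begin{align}
Z&=WH+HW^*-WW^*-E(1-G^2)E,\label{idZ}\\
[H,G]&=WG-GW^*-[E,1-G^2].\label{idC}
\end{align}
These identities bound $Z$, $[H,G]$, $\dot G$ and $\dot a$. Finally $Z=\{T,B\}+B^2-\Delta^2$, and its only nonzero blocks are
\begin{equation}\label{Zent}
Z(x,x)=\Delta^2(|a_x|^2-1),\qquad Z(x,y)=\Delta\eta_x(a_y-a_x)\cdot\sigma\quad(y\sim x).
\end{equation}
Together with \eqref{rel}, this gives the remaining bounds.
\end{proof}

We now fix some rules of computation. A function $u$ is \emph{slow} if $\|u\|\le C$ and $\|u(\cdot+\ve e_j)-u\|_2\le C\mu$ for all $j$. Smooth functions of $(x,a_x)$ are slow. An operator is \emph{admissible} if it is a fixed polynomial in $\eta,T,P_j,E,K$ and slow scalar or vector fields. For example, $H$ is admissible.

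For uniformly bounded operators, $A\simeq A'$ means $\|A-A'\|_2\le C\mu$. This relation is preserved by sums and products. For numbers, $z\approx z'$ means $|z-z'|\le C\mu^2$. By \eqref{comm}, slow fields commute with the multipliers modulo $\simeq$. In particular, $E$ and $K$ commute with all admissible operators modulo $\simeq$. Proposition \ref{apriori} gives
\[
G\simeq KH,\qquad H^2\simeq E^2,\qquad|a|^2\simeq1.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{rule}
A\simeq A'\quad\Longrightarrow\quad\tau(AY)\approx\tau(A'Y)\quad\text{for }Y\in\{W,W^*,Z,\phi,[H,G],\ve\dot G\}.
\end{equation}

\begin{Lemma}\label{response}
If $A$ is admissible, then
\begin{equation}\label{star}
2\tau(HAW)\approx\tau(AZ)+\tau(AE[H,G]).
\end{equation}
If $J$ is admissible and self-adjoint, then
\begin{equation}\label{resp}
\tau(JG)\approx\tfrac12\tau(J\{K,H\})-\tfrac14\tau\big(K^3\{H,J\}Z\big)-\tfrac14\tau\big(K^2[H,J][H,G]\big).
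\end{equation}
\end{Lemma}

\begin{proof}
The nonnegative operators $WW^*$ and $1-G^2$ have normalized trace $O(\mu^2)$. Hence \eqref{idZ} and \eqref{idC} give
\begin{align*}
\tau(AZ)&\approx\tau(HAW)+\tau(AHW^*),\\
\tau(AE[H,G])&\approx\tau(GAEW)-\tau(AEGW^*).
\end{align*}
Since $GAE\simeq HA$ and $AEG\simeq AH$, the sum of these relations is \eqref{star}.

Now take $A=K^3HJ$, for which $HA\simeq JK$. We get
\[
2\tau(JKW)\approx\tau(K^3HJZ)+\tau(K^2HJ[H,G]).
\]
Insert this in $\tau(JG)=\tau(JKH)-\tau(JKW)$ and take real parts. As $Z^*=Z$ and $[H,G]^*=-[H,G]$, the result is \eqref{resp}.
\end{proof}

For vector fields $u,\psi$ and a scalar field $f$, define the linear functionals
\begin{gather*}
\CA_u(Y)=\frac{\tau(\{K^2,\eta u\}Y)}{2\Delta\alpha},\qquad
\CB_{j,f}(Y)=\frac\Delta8\,\tau\big(\{i\eta K^2P_j,f\}Y\big),\\
\CS_\psi(Y)=-\frac{\tau(\psi Y)}{2\ve}.
\end{gather*}
They are real when $Y$ is self-adjoint, and
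\begin{equation}\label{AB0}
|\CA_u(Y)|\le C\|u\|_2\|Y\|_2,\qquad|\CB_{j,f}(Y)|\le C\|f\|_2\|Y\|_2.
\end{equation}
If $u$ is slow and $w$ is any vector field, then
\begin{equation}\label{AB1}
\CA_u(\Delta K\eta w)=\av{u\cdot w}+O(\mu\|w\|_2),\qquad\CB_{j,f}(K\eta w)=0,
\end{equation}
by \eqref{comm} and by spin respectively. Also $\CA_u(KT)=0$ by spin, and $\CB_{j,f}(KT)=0$ because $K^3TP_j$ has no on-site part. Since
\begin{equation}\label{dec}
G=KT+\Delta K\eta a-KW,
\end{equation}
we find, for slow $u,f$ and smooth $\psi$,
\begin{equation}\label{AB2}
\CA_u(G)=\av{u\cdot a}+O(\mu),\quad\CB_{j,f}(G)=O(\mu),\quad\CS_\psi(G)=\av{\psi\cdot S}+O(\ve).
\end{equation}
The last relation uses $\CS_\psi(G)=\av{\psi\cdot m}/2\ve$ and $\bar\psi=\psi+O(\ve^2)$.

\begin{Lemma}\label{traces}
For a slow vector field $u$ and a slow scalar field $f$,
\begin{gather}
\tau(uK^3TZ)=-\ve\Delta^2\alpha\av{u\cdot\Omega},\qquad
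\tau(iu\eta K^3P_jZ)=\frac{4\ve\rho}\Delta\av{u\cdot\p_j^\ve a},\label{tr1}\\
\tau(uK^3TP_jZ)=0,\qquad\tau(f\eta K^3Z)\approx-2\ve\kappa\Delta^2\alpha\av{fa\cdot\Omega},\label{tr2}\\
\tau(K^2\eta u[H,G])\approx i\ve\Delta\alpha\,\CA_u(\dot G),\qquad
\tau(K^2\eta P_jf[H,G])\approx\frac{4\ve}\Delta\CB_{j,f}(\dot G).\label{tr3}
\end{gather}
\end{Lemma}

\begin{proof}
In the three traces that contain $u$ and $Z$, only the bond blocks in \eqref{Zent} contribute, by spin. By lattice symmetry, all nearest neighbor entries of $K^3T$ are equal, and their value is $-\beta/2d$ because $\tau(K^3T\cdot T)=\beta$. So the first trace is $\beta\Delta\av{u\cdot\eta(a-\bar a)}$, and \eqref{rel} applies. In the same way, $K^3P_j$ has the entries $\mp2i\rho/\Delta^2$ at $(x,x\pm\ve e_j)$ and vanishes on the other bonds. This gives the second formula. The operator $K^3TP_j$ commutes with $\eta$, so it vanishes on all bonds.

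In the fourth trace only the on-site blocks contribute, and it equals $\Delta^2\alpha\av{\eta f\varrho}$ with $\varrho=|a|^2-1$. The neighbor average is symmetric and anticommutes with $\eta$. Hence $\av{\eta f\bar\varrho}=-\av{\eta\bar f\varrho}\approx-\av{\eta f\varrho}$. Using $\varrho_x-\varrho_y=2a_x\cdot(a_x-a_y)-|a_x-a_y|^2$, we get
\[
\av{\eta f\varrho}\approx\tfrac12\av{\eta f(\varrho-\bar\varrho)}\approx\av{f\,a\cdot\eta(a-\bar a)}=-2\ve\kappa\av{fa\cdot\Omega}.
\]

For \eqref{tr3}, recall that $[H,G]=i\ve\dot G-[\phi,G]$. By \eqref{rule} it suffices to show $\tau(A[\phi,G])\approx0$ for $A=K^2\eta u$ and for $A=K^2\eta P_jf$. Now $\tau(A[\phi,G])=\tau(\phi[G,A])\approx\tau(\phi K[H,A])$. In the two cases,
\[
K[H,A]\simeq-2u\eta K^3T+2i\Delta(a\times u)K^3,\qquad
K[H,A]\simeq-2f\eta K^3TP_j+2\Delta faK^3P_j.
\]
Traced against $\phi$, three of these four terms vanish by spin. The remaining one has no on-site part.
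\end{proof}

The next proposition contains the lattice forms of the two laws $S=\chi\,n\times\p_tn$ and $\p_tS=\rho\sum_j\p_j(n\times\p_jn)$.

\begin{Proposition}\label{constit}
For every slow vector field $\psi$,
\begin{equation}\label{C1}
\av{\psi\cdot\Omega}=\CA_{\psi\times a}(\dot G)+O(r).
\end{equation}
For every smooth vector field $\psi$,
\begin{equation}\label{C2}
\CS_\psi(\dot G)=-\rho\sum_j\av{\p_j\psi\cdot(a\times\p_j^\ve a)}+\sum_j\CB_{j,\,a\cdot\p_j\psi}(\dot G)+O(r).
\end{equation}
\end{Proposition}

\begin{proof}
\noindent$\bullet$ \textit{The spin density.} Take $J=\psi$ in \eqref{resp}. By the gap equation, $\tau(\psi G)$ and $\frac12\tau(\psi\{K,H\})$ both equal $\frac2U\tau(\psi B)$, so they cancel. Moreover
\[
\{H,\psi\}\simeq2\psi T+2\Delta\eta\,a\cdot\psi,\qquad[H,\psi]\simeq2i\Delta\eta\,a\times\psi.
\]
Apply Lemma \ref{traces} and divide by $\frac12\ve\Delta^2\alpha$. This gives
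\[
\av{\psi\cdot\Omega}+2\Delta\kappa\av{(a\cdot\psi)(a\cdot\Omega)}=\CA_{\psi\times a}(\dot G)+O(r).
\]
For $\psi=fa$ with $f$ slow, the $\CA$ term is zero. Since $\||a|^2-1\|_2\|\Omega\|_2\le Cr$, we obtain $\av{fa\cdot\Omega}=O(r)$. We use this with $f=a\cdot\psi$ and arrive at \eqref{C1}.

\smallskip
\noindent$\bullet$ \textit{The spin current.} Take $J=\frac12\{P_j,u\}$ with $u$ a smooth vector field. Then $\tau(J\{K,T\})=0$ by spin, and $\tau(J\{K,B\})=0$ because this product anticommutes with $\eta$. Moreover
\[
\{H,J\}\simeq2uTP_j+2i\Delta(a\times u)\eta P_j,\qquad[H,J]\simeq2\Delta\eta P_j\,(a\cdot u).
\]
So \eqref{resp} and Lemma \ref{traces} yield
\begin{equation}\label{cur}
\tfrac12\tau(\{P_j,u\}G)\approx2\ve\rho\av{u\cdot(a\times\p_j^\ve a)}-2\ve\,\CB_{j,a\cdot u}(\dot G).
\end{equation}
The operator $B+\phi$ commutes with the on-site part of $G$, so $\tau(\psi[B+\phi,G])=0$. By \eqref{commT},
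\[
\tau(\psi\dot G)=(i\ve)^{-1}\tau([\psi,T]G)=\tfrac12\sum_j\tau(\{P_j,\p_j\psi\}G)+O(\ve^2).
\]
Together with \eqref{cur}, this proves \eqref{C2}.
\end{proof}

We also need a lower bound for the energy with the sharp constants. Given smooth vector fields $p,w,g_1,\dots,g_d$, put $W_*=\ve yK^2H$, where $y=y_1+y_2$ and
\[
y_1=-\Delta\kappa Tp+\frac{i\Delta}2\sum_j\eta P_jg_j,\qquad y_2=\frac{i\Delta}2\eta w.
\]
Up to $O(\ve)$ in operator norm, $y_1^*=y_1$ and $y_2^*=-y_2$. Define $\CD\ge0$ by
\begin{equation}\label{defD}
\ve^2\CD^2=\tfrac12\|K^{1/2}(W-W_*)\|_2^2+\tfrac12\tau\big(E(1-G^2)\big)+\tfrac1U\|\phi\|_2^2.
\end{equation}

\begin{Proposition}\label{split}
We have $\CE\le C(1+\CD^2)$ and
\begin{equation}\label{D1}
\begin{split}
\CD^2={}&\CE-\chi_1\av{p\cdot\Omega}-\chi_2\CA_w(\dot G)-\rho\av{g\cdot\nabla^\ve a}\\
&+\tfrac12\av{\chi_1|p|^2+\chi_2|w|^2+\rho|g|^2}+O(r).
\end{split}
\end{equation}
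Moreover
\begin{equation}\label{D2}
\|\Omega-p\|_2+\|\nabla^\ve a-g\|_2+\|\dot G-\Delta K\eta w\|_2+\|\dot a-w\|_2\le C(\CD+\mu).
\end{equation}
\end{Proposition}

\begin{proof}
The first bound follows from \eqref{sq} and $\|W_*\|\le C\ve$.

\smallskip
\noindent$\bullet$ \textit{Proof of \eqref{D1}.} By \eqref{sq},
\[
\CD^2=\CE-\ve^{-2}\re\tau(W_*^*KW)+\tfrac12\ve^{-2}\tau(W_*^*KW_*).
\]
We use \eqref{star} with $A=K^3y^*$, and then \eqref{tr1} and \eqref{tr3}:
\begin{align*}
\ve^{-2}\re\tau(W_*^*KW)&=\frac1{2\ve}\Big(\tau(K^3y_1Z)-\tau(K^2y_2[H,G])\Big)+O(r)\\
&=\chi_1\av{p\cdot\Omega}+\rho\av{g\cdot\nabla^\ve a}+\chi_2\CA_w(\dot G)+O(r).
\end{align*}
Next, $\ve^{-2}\tau(W_*^*KW_*)=\tau(K^3y^*y)+O(\mu)$. Move the smooth fields to the left, at a cost $O(\ve)$. Each mixed term then contains one of $K^3T$, $K^3P_j$, $K^3TP_j$, or $K^3P_iP_j$ with $i\ne j$. None of these has an on-site part. The remaining terms give $\av{\chi_1|p|^2+\chi_2|w|^2+\rho|g|^2}$.

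\smallskip
\noindent$\bullet$ \textit{Proof of \eqref{D2}.} We have $K^2H^2\simeq1$ and $K^2HG\simeq K$. So, with errors $O(\ve\mu)$ in $\|\cdot\|_2$,
\[
W_*H+HW_*^*=2\ve y_1,\qquad W_*G-GW_*^*=i\ve\Delta K\eta w,\qquad W_*W^*=0.
\]
By \eqref{defD}, the operators $W-W_*$, $1-G^2$ and $\phi$ are $O(\ve\CD)$ in $\|\cdot\|_2$. Hence \eqref{idZ} and \eqref{idC} give
\[
\|\ve^{-1}Z-2y_1\|_2+\|\dot G-\Delta K\eta w\|_2\le C(\CD+\mu).
\]
The on-site part of $\Delta K\eta w$ is $\frac2U\Delta\eta w$, so the bound on $\dot a-w$ follows. Comparing the bond blocks of $\ve^{-1}Z$ and $2y_1$, we get
\[
\big\|\ve^{-1}\big(a(\cdot\pm\ve e_j)-a\big)-(2\kappa\eta p\pm g_j)\big\|_2\le C(\CD+\mu).
\]
The difference of the two signs bounds $\p_j^\ve a-g_j$. The mean over all signs and directions bounds $\Omega-p$, by \eqref{rel}.
\end{proof}

\section{Asymptotic behavior of finite energy solutions}\label{sec4}

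\begin{proof}[Proof of Theorem \ref{thm1}]
We pass first to a subsequence along which $\CE(\gamma^\ve)$ tends to its lower limit, and we omit the superscript $\ve$. The energy is conserved, so $\mu$ and $r$ are $O(\ve)$ uniformly in time.

\smallskip
\noindent$\bullet$ \textit{Compactness.} By Proposition \ref{apriori}, the fields $\p_ta$, $\nabla^\ve a$ and $\Omega$ are bounded in $L^\infty(\RR;L^2)$. Also $\|a(t,\cdot+z)-a(t)\|_{L^2}\le C(|z|+\ve)$ for $z\in\RR^d$. By the Kolmogorov--Riesz and Arzel\`a--Ascoli theorems, $a\to n$ in $C_{loc}(\RR;L^2)$ along a subsequence. Since $\||a|^2-1\|_2\le C\ve$, we have $|n|=1$. We may also assume that
\[
\p_ta\rightharpoonup\p_tn,\qquad\nabla^\ve a\rightharpoonup\nabla n,\qquad\Omega\rightharpoonup\Omega_0\qquad\text{weakly-$*$ in }L^\infty(\RR;L^2).
\]

\smallskip
\noindent$\bullet$ \textit{Removal of the fast oscillations.} Let $u$ and $f$ be smooth functions of $(t,x,a(t,x))$ with compact support in $t$. They are slow, and $\p_tu$, $\p_tf$ are bounded in $L^2$. By \eqref{dec}, $\dot G=\Delta K\eta\,\p_ta-\p_t(KW)$. We apply \eqref{AB1} to the first term. In the second we integrate by parts in time and use \eqref{AB0} with $\|W\|_2\le C\ve$. This gives
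\begin{equation}\label{fast}
\int\CA_u(\dot G)\ud t=\int\av{u\cdot\p_ta}\ud t+O(\ve),\qquad\int\CB_{j,f}(\dot G)\ud t=O(\ve).
\end{equation}

\smallskip
\noindent$\bullet$ \textit{The limit equation.} Let $\psi\in C_0^\infty(\RR\times\TT^d;\RR^3)$. By \eqref{C1} and \eqref{fast},
\[
\int\av{\psi\cdot\Omega}\ud t=\int\av{\psi\cdot(a\times\p_ta)}\ud t+O(\ve).
\]
Since $a$ converges strongly, $\Omega_0=n\times\p_tn$. Next we integrate the identity $\frac{\mathrm d}{\mathrm dt}\CS_\psi(G)=\CS_{\p_t\psi}(G)+\CS_\psi(\dot G)$. By \eqref{AB2}, \eqref{C2} and \eqref{fast},
\[
\int\Big(\chi\av{\p_t\psi\cdot\Omega}-\rho\sum_j\av{\p_j\psi\cdot(a\times\p_j^\ve a)}\Big)\ud t=O(\ve).
\]
The limit of this relation is the weak form of \eqref{wm}.

\smallskip
\noindent$\bullet$ \textit{Convergence at every time.} Let $\psi$ be smooth and independent of $t$. The function
\[
t\mapsto\CS_\psi(G)-\sum_j\CB_{j,\,a\cdot\p_j\psi}(G)
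\]
has a uniformly bounded derivative, by \eqref{C2} and \eqref{AB0}. By \eqref{AB2} it equals $\av{\psi\cdot S}+O(\ve)$. So $\av{\psi\cdot S}$ converges locally uniformly in $t$ to a continuous function. As $S$ is bounded in $L^2$, it follows that $S(t)$ converges weakly for every $t$, and that the limit is a weakly continuous representative of $\chi\Omega_0$.

\smallskip
\noindent$\bullet$ \textit{The energy inequality.} Let $p,w,g$ be smooth in $(t,x)$, and let $0\le\theta\in C_0^\infty(\RR)$ with $\int\theta=1$. Multiply \eqref{D1} by $\theta$ and integrate. Since $\CD^2\ge0$, \eqref{fast} gives in the limit
\begin{multline*}
\iint\theta\Big(\chi_1\big(p\cdot\Omega_0-\tfrac12|p|^2\big)+\chi_2\big(w\cdot\p_tn-\tfrac12|w|^2\big)\\
+\rho\big(g\cdot\nabla n-\tfrac12|g|^2\big)\Big)\ud x\ud t\le\liminf\CE(\gamma^\ve).
\end{multline*}
Now let $(p,w,g)\to(\Omega_0,\p_tn,\nabla n)$ in $L^2_{loc}$. We have $|\Omega_0|=|\p_tn|$ and $\chi_1+\chi_2=\chi$. Hence $\int\theta E_\sigma[n]\ud t\le\liminf\CE(\gamma^\ve)$ for all such $\theta$.
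\end{proof}

\section{Asymptotic behavior near a smooth wave map}\label{sec5}

Let $v$ be as in Theorem \ref{thm2}. In this section repeated indices $j$ are summed, and $\nabla^2$ is the Laplacian. Put $\zeta=\nabla^2v+|\nabla v|^2v$. Then
\begin{equation}\label{veq}
\p_tv=\omega\times v,\qquad\omega\cdot v=\zeta\cdot v=0,\qquad\chi\p_t\omega=\rho\,v\times\zeta+O(\ve^3).
\end{equation}
Let $\CD=\CD(t,G)$ be defined by \eqref{defD} with $(p,w,g)=(\omega,\p_tv,\nabla v)$. Put
\[
\delta=a-v,\qquad\CR=\|\delta\|_2(\CD+\|\delta\|_2)+r.
\]
For a constant $\Theta>0$, the modulated energy is
\begin{equation}\label{Phi}
\begin{split}
\Phi(t,G)={}&\CE-\CS_\omega(G)+\CB_{j,\,v\cdot\p_j\omega}(G)+\rho\,\CA_\zeta(G)\\
&+\frac12\int_{\TT^d}\big(\chi|\p_tv|^2-\rho|\nabla v|^2\big)\ud x+\Theta\|\delta\|_2^2.
\end{split}
\end{equation}
We write $\dot\Phi=\p_t\Phi+D_G\Phi[\dot G]$. This is a function of $t$ and $G$.

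\begin{Proposition}\label{modul}
One can choose $\Theta$ and $\ve_0$ such that, for $\ve<\ve_0$, $0\le t\le t_0$ and all $-1\le G\le1$,
\begin{equation}\label{coer}
\CD^2+\|\delta\|_2^2\le2\Phi+C\ve,\qquad|\Phi|+|\dot\Phi|\le C\big(\CD^2+\|\delta\|_2^2+\ve\big).
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{D2}, any bilinear term in $\delta$ and one of $\delta$, $\Omega-\omega$, $\nabla^\ve a-\nabla v$, $\dot a-\p_tv$, with bounded coefficients, has average $O(\CR)$. Since $2v\cdot\delta=|a|^2-1-|\delta|^2$, we also have
\begin{equation}\label{normal}
\av{f\,v\cdot\delta}=O(\CR)\qquad\text{for bounded }f.
\end{equation}

\noindent$\bullet$ \textit{The precession law.} We claim that for smooth $u$ with $u\cdot v=0$,
\begin{equation}\label{prec}
\CA_u(\dot G)=\av{u\cdot(\Omega\times v+\omega\times\delta)}+O(\CR).
\end{equation}
Apply \eqref{C1} to $\psi=a\times u$, for which $\psi\times a=|a|^2u-(\delta\cdot u)a$. By \eqref{AB0}, replacing $|a|^2$ by $1$ costs $O(r)$. Hence
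\[
\CA_u(\dot G)=\av{u\cdot(\Omega\times a)}+\CA_{(\delta\cdot u)a}(\dot G)+O(r).
\]
By \eqref{AB0}, \eqref{D2} and \eqref{AB1}, the second term is $\av{(\delta\cdot u)(a\cdot\p_tv)}+O(\CR)$. This is $O(\CR)$, because $a\cdot\p_tv=\delta\cdot\p_tv$. Dropping $(\Omega-\omega)\times\delta$ from the first term gives \eqref{prec}.

\smallskip
\noindent$\bullet$ \textit{Coercivity.} Take $u=\p_tv$ in \eqref{prec}. We have $\p_tv\cdot(\Omega\times v)=\omega\cdot\Omega$ and $\p_tv\cdot(\omega\times\delta)=|\p_tv|^2v\cdot\delta$. So $\CA_{\p_tv}(\dot G)=\av{\omega\cdot\Omega}+O(\CR)$. Summation by parts and \eqref{normal} give
\[
-\av{\nabla v\cdot\nabla^\ve a}=\av{\nabla^2v\cdot a}+O(\ve)=\av{\zeta\cdot a}-\av{|\nabla v|^2}+O(\CR).
\]
Insert both relations in \eqref{D1}. By $|\omega|=|\p_tv|$, $\chi_1+\chi_2=\chi$ and \eqref{AB2},
\[
\Phi=\CD^2+\Theta\|\delta\|_2^2+O(\CR),
\]
with a constant independent of $\Theta$. By Proposition \ref{split}, $r\le C\ve(1+\CD^2)$. We choose $\Theta$ large and $\ve_0$ small. Young's inequality then gives both bounds on $\Phi$.

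\smallskip
\noindent$\bullet$ \textit{The time derivative.} It remains to prove $\dot\Phi=O(\CR)$. The derivative of $\CE$ is zero. The derivative of $\|\delta\|_2^2$ is $2\av{\delta\cdot(\dot a-\p_tv)}=O(\CR)$. By \eqref{C2},
\[
-\CS_\omega(\dot G)+\CB_{j,\,v\cdot\p_j\omega}(\dot G)=\rho\av{\p_j\omega\cdot(a\times\p_j^\ve a)}-\CB_{j,\,\delta\cdot\p_j\omega}(\dot G)+O(r).
\]
By \eqref{AB1} we may subtract $\Delta K\eta\,\p_tv$ from $\dot G$ in the last $\CB$ term, so this term is $O(\CR)$. We treat $\CA_\zeta(\dot G)$ by \eqref{prec}, and the explicit time dependence by \eqref{AB2}. The result is
\begin{align*}
\dot\Phi={}&\big\langle-\chi\p_t\omega\cdot\Omega+\rho\,\p_j\omega\cdot(a\times\p_j^\ve a)+\rho\,\p_t\zeta\cdot a+\rho\,\zeta\cdot(\Omega\times v+\omega\times\delta)\big\rangle\\
&+\int_{\TT^d}\big(\chi\,\omega\cdot\p_t\omega-\rho\,\p_jv\cdot\p_j\p_tv\big)\ud x+O(\CR).
\end{align*}
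The two terms with $\Omega$ cancel up to $O(r)$, by \eqref{veq}. In the second term we write $a=v+\delta$, drop the bilinear remainder, and sum by parts:
\[
\av{\p_j\omega\cdot(a\times\p_j^\ve a)}=\av{\p_j\omega\cdot(v\times\p_jv)}-\av{\delta\cdot(\nabla^2\omega\times v+2\p_j\omega\times\p_jv)}+O(\CR).
\]
Thus the terms linear in $\delta$ add up to
\[
\rho\big\langle\delta\cdot(\p_t\zeta-\omega\times\zeta-\nabla^2\omega\times v-2\p_j\omega\times\p_jv)\big\rangle=\rho\av{(\p_t|\nabla v|^2)\,v\cdot\delta}.
\]
The equality comes from applying $\nabla^2$ to $\p_tv=\omega\times v$. The right side is $O(\CR)$ by \eqref{normal}.

The terms that do not depend on $G$ equal, up to $O(\ve)$, the integral of
\[
\rho\big(\p_j\omega\cdot(v\times\p_jv)-\p_jv\cdot\p_j\p_tv\big)+\big(\rho\,\p_t\zeta\cdot v+\chi\,\omega\cdot\p_t\omega\big).
\]
The first bracket vanishes because $\p_j\p_tv=\p_j\omega\times v+\omega\times\p_jv$. By \eqref{veq}, the second is $\rho\,\p_t(\zeta\cdot v)+O(\ve^3)=O(\ve^3)$.
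\end{proof}

\begin{Lemma}\label{prep}
The projection $\gamma_{in}$ has rank $|\Lambda|$. For $G=1-2\gamma_{in}$ and $t=0$, we have $\CD+\|\delta\|_2\le C\ve$.
\end{Lemma}

\begin{proof}
All errors in this proof are in operator norm. Let $L=T+\Delta\eta v-\ve\lambda\omega$. From $v\cdot\omega=0$ and \eqref{commT},
\[
L^2=E^2+\ve z+O(\ve^2),\qquad z=-2\lambda T\omega+i\Delta\eta P_j\p_jv.
\]
So $L$ is invertible, $G=|L|^{-1}L$ and $G^2=1$. Complex conjugation followed by $i\sigma_2\eta$ is an antiunitary map that anticommutes with $L$. This gives the rank.

Let $A$ be the self-adjoint part of $E+\frac\ve2Kz$. Then $A\ge\Delta/2$, and $A^2=L^2+O(\ve^2)$ by \eqref{comm}. The formula
\[
|L|-A=\int_0^\infty e^{-s|L|}(L^2-A^2)e^{-sA}\ud s
\]
shows that $|L|=A+O(\ve^2)$. Consequently
\[
G=KL-\tfrac\ve2K^3zL+O(\ve^2).
\]
The on-site part of $KL$ is $\frac2U(\Delta\eta v-\ve\lambda\omega)$. That of $K^3zL$ is $-2\lambda\beta\omega+O(\ve)=-\frac2U\omega+O(\ve)$, because $K^3z\eta v$ and $K^3TP_j$ have no on-site part. Therefore
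\[
\phi=O(\ve^2),\qquad a=v+O(\ve),\qquad H=L+\tfrac\ve2\omega+O(\ve^2),
\]
and
\[
W=H-EG=\tfrac\ve2(\omega+K^2zL)+O(\ve^2).
\]
On the other hand, \eqref{rel} gives $2y=z+T\omega+i\Delta\eta\,\p_tv$. As products of spin matrices, $\omega v=i\p_tv$ and $(\p_tv)v=-i\omega$. Hence
\[
(T\omega+i\Delta\eta\,\p_tv)(T+\Delta\eta v)=E^2\omega+O(\ve).
\]
So $W_*=\ve yK^2H=W+O(\ve^2)$, and \eqref{defD} gives $\CD\le C\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Along a solution, $\frac{\mathrm d}{\mathrm dt}\Phi=\dot\Phi\le C\Phi+C\ve$ by \eqref{coer}. By \eqref{AB2} and $\zeta\cdot v=0$,
\begin{equation}\label{Phi0}
\Phi=\CE-E_\sigma[v]-\av{\omega\cdot(S-\chi\omega)}+\rho\av{\zeta\cdot\delta}+\Theta\|\delta\|_2^2+O(r).
\end{equation}
Since $\delta$ is bounded and $r\le C\ve(1+\iota)$, we have $\Phi\le C(\iota+\ve)$ at $t=0$. Gronwall's lemma and \eqref{coer} give $\CD^2+\|\delta\|_2^2\le C(\iota+\ve)$ on $[0,t_0]$. The estimate of the theorem now follows from \eqref{D2} and $\mu^2\le C\ve^2(1+\CD^2)$.

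Finally let $\gamma(0)=\gamma_{in}$. By Lemma \ref{prep}, Proposition \ref{split} and \eqref{coer}, the quantities $r$, $\|\delta\|_2$, $\|\Omega-\omega\|_2$ and $\Phi$ are $O(\ve)$ at $t=0$. Then \eqref{Phi0} gives $\CE-E_\sigma[v]=O(\ve)$, and so $\iota\le C\ve$.
\end{proof}

\section{Asymptotic behavior of the many-body dynamics}\label{sec6}

For an operator $A$ on $\mathfrak h$, let $\widehat A=N^{-1}\mathrm d\Gamma(A\otimes1_N)$ be its normalized second quantization. A state on the Fock space determines an operator $0\le\gamma\le1$ on $\mathfrak h$ such that the expectation of $\widehat A$ is $\Tr A\gamma$. Let $1_x$ be the projection on the site $x$, let $\sigma_0=1$, and put
\[
R_{x,i}=\widehat{\sigma_i1_x},\qquad0\le i\le3.
\]
Thus $Q_x=N(R_{x,0}-1)$ and $M_x=N(R_{x,1},R_{x,2},R_{x,3})$.

By a \emph{polynomial of weight $\varpi$} we mean a linear combination of terms
\[
1,\qquad\widehat A,\qquad R_{x,i}\widehat A,\qquad\widehat AR_{x,i},
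\]
where each $A$ is a matrix unit in the site and spin basis, and the moduli of the coefficients sum to at most $\varpi$. Note that $\|\widehat A\|\le1$ for such $A$. The \emph{symbol} of the polynomial is the function of $\gamma$ obtained by replacing each factor by its expectation.

\begin{Lemma}\label{meas}
For every unit vector $\Psi$ there is a random operator $0\le\gamma\le1$ such that
\begin{equation}\label{m1}
\Big|\frac{(\Psi,\mathbb H_N\Psi)}{N|\Lambda|}-\EE\,e(\gamma)\Big|\le\frac CN,
\end{equation}
and such that, for every polynomial $\mathbb F$ of weight $\varpi$ with symbol $F$,
\begin{equation}\label{m2}
\big|(\Psi,\mathbb F\Psi)-\EE F(\gamma)\big|\le\frac{C\varpi}{\sqrt N}.
\end{equation}
\end{Lemma}

\begin{proof}
\noindent$\bullet$ \textit{Construction.} For $R=R_{x,i}$ and $\xi\in\RR$, let
\[
V_\xi=(N/2\pi)^{1/4}e^{-N(R-\xi)^2/4}.
\]
In an eigenbasis of $R$ one checks that
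\begin{equation}\label{kraus}
\int V_\xi^2\ud\xi=1,\quad\int V_\xi^2(R-\xi)^2\ud\xi=\frac1N,\quad\int V_\xi YV_\xi\ud\xi=\EE_\theta\,e^{i\theta NR}Ye^{-i\theta NR},
\end{equation}
where $\theta$ is a centered Gaussian variable of variance $1/(4N)$. The operator $e^{i\theta NR}$ is the second quantization of the on-site unitary $e^{i\theta\sigma_i1_x}$.

Apply one such operator to $\Psi$ for each pair $(x,i)$, in a fixed order. This gives nonzero vectors $\Psi_\xi$, $\xi\in\RR^{4|\Lambda|}$, and $\|\Psi_\xi\|^2\mathrm d\xi$ is a probability measure. Let $[\,\cdot\,]_\xi$ denote the expectation in $\Psi_\xi/\|\Psi_\xi\|$, and let $\gamma$ be the operator determined by this state. By \eqref{kraus},
\begin{equation}\label{twirl}
\EE[Y]_\xi=\EE_\theta\big(\Psi,\Gamma(u)^*Y\Gamma(u)\Psi\big).
\end{equation}
Here $\Gamma(u)$ is the second quantization of $u=\bigoplus_xu_x$. Each $u_x$ is a product of four factors $e^{i\theta_{x,i}\sigma_i}$, and all the angles are independent. In particular $\EE_\theta\|u_x-1\|^2\le C/N$ and $\EE_\theta u_x=e^{-1/(2N)}$.

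\smallskip
\noindent$\bullet$ \textit{The variances.} Fix $R=R_{x,i}$, and let $\xi'$ be the corresponding coordinate of $\xi$. By \eqref{kraus}, integrating out the later coordinates replaces $(R-\xi')^2$ by an average of $(R'-\xi')^2$, where $R'$ is a rotated copy of $R$ with $\EE_\theta\|R'-R\|^2\le C/N$. We have $(R'-\xi')^2\le2(R-\xi')^2+2\|R'-R\|^2$. The second identity in \eqref{kraus} now gives
\begin{equation}\label{var}
\EE\big([R^2]_\xi-[R]_\xi^2\big)\le\EE\big[(R-\xi')^2\big]_\xi\le C/N.
\end{equation}

\smallskip
\noindent$\bullet$ \textit{Proof of \eqref{m1} and \eqref{m2}.} The interaction in \eqref{HN} commutes with $\Gamma(u)$. The average in \eqref{twirl} multiplies the hopping term by $e^{-1/N}$. Hence $\EE[\mathbb H_N]_\xi=(\Psi,\mathbb H_N\Psi)+O(|\Lambda|)$. By \eqref{var}, $\EE[\mathbb H_N]_\xi=N|\Lambda|\,\EE e(\gamma)+O(|\Lambda|)$. This proves \eqref{m1}.

Each term $Y$ of a polynomial involves at most three sites. So \eqref{twirl} gives $\EE[Y]_\xi=(\Psi,Y\Psi)+O(N^{-1/2})$. By the Cauchy--Schwarz inequality and \eqref{var},
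\[
\EE\big|[R\widehat A]_\xi-[R]_\xi[\widehat A]_\xi\big|\le CN^{-1/2},
\]
and the same holds for $\widehat AR$. Summing over the terms proves \eqref{m2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $\ve_N=(\ve\sqrt N)^{-1}\le1$. We turn \eqref{Phi} into an operator $\mathbf\Phi(t)$ on the Fock space as follows. We replace $\CE$ by
\[
\ve^{-2}\Big(\frac{\mathbb H_N}{N|\Lambda|}-\min e\Big),
\]
we replace each linear term $\Tr A\gamma$ by $\widehat A$, and we replace $\|\delta\|_2^2$ by $|\Lambda|^{-1}\sum_x|\hat a_x-v(t,x)|^2$.

The kernels of our multipliers are summable. So the terms coming from $\CA$, $\CB$ and $\|\delta\|_2^2$ are polynomials of weight $C$. The term coming from $\CS_\omega$ has weight $C/\ve$. The same bounds hold for their explicit time derivatives. For each $t$, apply Lemma \ref{meas} to $\Psi(t)$ and put $G=1-2\gamma$. Then $\Phi_N(t)=(\Psi,\mathbf\Phi\Psi)$ satisfies
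\begin{equation}\label{q1}
|\Phi_N(t)-\EE\Phi(t,G)|\le C\ve_N.
\end{equation}

The derivative $\Phi_N'$ is the expectation of $\p_t\mathbf\Phi+\frac i\ve[\mathbb H_N,\mathbf\Phi]$. The energy term drops out. With $U_N=UN/(N+1)$, we have
\[
[\mathbb H_N,\widehat A]=\widehat{[T,A]}+\frac{U_N}4\sum_x\Big(\big\{R_{x,0}-1,\widehat{[1_x,A]}\big\}-\sum_{i=1}^3\big\{R_{x,i},\widehat{[\sigma_i1_x,A]}\big\}\Big).
\]
If $U_N$ is replaced by $U$, the symbol of $\frac i\ve[\mathbb H_N,\widehat A]$ is the derivative of $\Tr A\gamma$ along \eqref{tdhf}. The terms $\CA$ and $\CB$ thus give polynomials of weight $C/\ve$, and replacing $U_N$ by $U$ in them costs $C/(\ve N)$.

The operators $M_x$ commute with the interaction, so only the hopping acts on the other two terms. The term $\|\delta\|_2^2$ gives a polynomial of weight $C/\ve$ with symbol $2\av{\delta\cdot\dot a}$. The term $\CS_\omega$ gives a polynomial with symbol $\CS_\omega(\dot G)$. It carries a factor $\ve^{-2}$, but its weight is again $C/\ve$, because $[T,\omega]$ has only nearest neighbor entries and they are $O(\ve)$. By \eqref{m2},
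\begin{equation}\label{q2}
|\Phi_N'(t)-\EE\dot\Phi(t,G)|\le C\ve_N.
\end{equation}

Proposition \ref{modul} holds for all $-1\le G\le1$, so we may take expectations in it. With \eqref{q1} and \eqref{q2}, this gives
\[
\Phi_N'\le C\Phi_N+C(\ve+\ve_N).
\]
In the state $\Psi(0)$, each $R_{x,i}$ has variance $O(1/N)$ by Wick's rule. Hence Lemma \ref{prep} and \eqref{coer} give
\[
\Phi_N(0)=\Phi(0,1-2\gamma_{in})+O(\ve_N^2)\le C(\ve+\ve_N).
\]
By Gronwall's lemma, \eqref{q1}, \eqref{coer} and \eqref{D2},
\[
\EE\big(\|a-v\|_2^2+\|S-\chi\omega\|_2^2\big)\le C(\ve+\ve_N)\qquad\text{on }[0,t_0].
\]
By \eqref{m2}, the first term in the estimate of Theorem \ref{thm3} differs from $\EE\|a-v\|_2^2$ by $O(N^{-1/2})$. By \eqref{m2} again, $|S_\Psi(x)-\EE S(x)|\le C\ve_N$ for every $x$. Jensen's inequality then bounds the second term, and the proof is complete.
\end{proof}

\end{document}
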